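# Extreme eigenvalues of sample covariance matrices for high-dimensional nonlinear time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the first-order behavior of the largest and smallest eigenvalues of the sample covariance matrix of a time series whose dimension is proportional to the sample size. The process may be nonlinear and nonstationary, with infinite memory and dependent coordinates. We assume a fourth-moment functional dependence condition and a law of large numbers for quadratic forms. Both eigenvalues, and the spectral norm error, are then given by a variational formula involving only second moments. In particular, the Bai–Yin limits hold for uncorrelated but dependent observations. The dependence measure may decay as $m^{-\beta}$ for any $\beta>1/2$, and the conclusion can fail at $\beta=1/2$.

## 1. Introduction

The extreme eigenvalues of a sample covariance matrix set the noise level in principal component analysis. They also govern the selection of factors and the accuracy of least squares in large panels [Onatski (2010), Moon and Weidner (2015)]. Let $z_1,\dots,z_n$ be centered $p$-dimensional observations, and put
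$$Z=(z_1,\dots,z_n),\qquad \hat\Sigma=n^{-1}ZZ^\top,\qquad \bar\Sigma=\mathbb E\hat\Sigma .$$
If the entries of $Z$ are i.i.d. with unit variance and finite fourth moment, and $p/n\to y\in(0,1)$, then
$$\lambda_{\max}(\hat\Sigma)\to(1+\sqrt y)^2,\qquad \lambda_{\min}(\hat\Sigma)\to(1-\sqrt y)^2 \tag{1.1}$$
[Yin, Bai and Krishnaiah (1988), Bai and Yin (1993)].

Extensions of (1.1) have mostly retained independence in some form. Bai and Silverstein (1998) and Paul and Silverstein (2009) treated linear transforms of a matrix with independent entries. Chafaï and Tikhomirov (2018) allowed dependent coordinates, for independent isotropic observations. Fan, Ma, Paquette and Wang (2026) and Ma and Misiakiewicz (2026) proved local laws for independent observations with general covariance.

For time series, the bulk of the spectrum is well understood; see Liu, Aue and Paul (2015), Banna, Merlevède and Peligrad (2015) and Merlevède and Peligrad (2016). A limiting spectral distribution, however, does not rule out outlying eigenvalues. To our knowledge, the analogue of (1.1) has remained open for processes that are both nonlinear in time and dependent across coordinates. This includes the autoregression $x_t=W\tanh(x_{t-1})+\varepsilon_t$ with a general contraction $W$ and Gaussian noise.

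We solve this problem for a general class of causal processes. Section 2 expresses both extreme eigenvalues through the covariances of the data, without assuming stationarity. Section 3 rewrites the formula in terms of the spectral density matrix, identifies the critical rate of decay of the dependence, and gives examples.

Our setting follows that of Chen, Xu and Wu (2013) for thresholded covariance estimators. They use the functional dependence measure of Wu (2005) to obtain polynomial tail bounds for quadratic functionals. They then permit exceedances of a threshold and pay for them in expectation by integrating the tail. Our proof has a similar step for the eigenvalues of a resolvent, within the barrier method of Batson, Spielman and Srivastava (2012) and Srivastava and Vershynin (2013). Our barrier is a matrix, chosen so that the resolvent is nearly a matrix supermartingale.

Throughout, $C$ is a constant independent of $n$ and $p$ that may change between occurrences. We write $\rho(B)$, $|B|_F$ and $|B|_*$ for the spectral, Frobenius and trace norms, and $\|\xi\|_a=(\mathbb E|\xi|^a)^{1/a}$. The semidefinite order is $\preceq$. A scalar added to or compared with a matrix stands for that multiple of the identity.

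## 2. Extreme eigenvalues for high-dimensional nonstationary processes

Let $\varepsilon_t$, $t\in\mathbb Z$, be i.i.d. innovations and
$$z_t=g_t(\dots,\varepsilon_{t-1},\varepsilon_t)\in\mathbb R^p,\qquad \mathbb Ez_t=0. \tag{2.1}$$
The dimension, the maps $g_t$ and the law of the innovations may depend on $n$. We assume that $p/n$ is bounded.

### 2.1. Asymptotic results

Spectral questions call for a norm that controls all quadratic forms. For a random vector $w$, let $[\![w]\!]$ be the least $\eta\ge0$ such that
$$\big\|\{(w^\top Bw)^{1/2}-\eta(\operatorname{tr}B)^{1/2}\}_+\big\|_4\le\eta|B|_F^{1/2}\quad\text{for all }B\succeq0 .$$
Since $(w^\top Bw)^{1/2}$ is a seminorm in $w$, this defines a norm, and conditional expectation does not increase it. For $p=1$ it is equivalent to $\|w\|_4$. If $[\![w]\!]\le\eta$ and $B\succeq0$, the Minkowski and Markov inequalities give
$$\|w^\top Bw\|_2\le4\eta^2\operatorname{tr}B,\qquad \mathbb P(w^\top Bw>x)\le\frac{16\eta^4|B|_F^2}{x^2}\quad(x\ge4\eta^2\operatorname{tr}B,\ x>0). \tag{2.2}$$
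In particular, $\|v^\top w\|_4\le2\eta|v|$ for real or complex $v$.

Let $z^*_{t,m}$ be obtained from (2.1) by replacing all $\varepsilon_s$, $s\le t-m$, with independent copies. Following Wu and Shao (2004) and Wu (2005), define the dependence measure
$$\theta_m=\max_t\,[\![z_t-z^*_{t,m}]\!],\qquad m\ge0 .$$
We impose two conditions.

**(A)** There is a nonincreasing sequence $(\vartheta_m)$, independent of $n$, with $\theta_m\le\vartheta_m$ and $\sum_{m\ge1}m^{-1/2}\vartheta_m<\infty$.

**(B)** For each fixed $k\ge0$ and $\epsilon>0$, uniformly in $t$ and in symmetric $B$ with $\rho(B)\le1$,
$$\mathbb P\big(|z_t^\top Bz_{t+k}-\mathbb E z_t^\top Bz_{t+k}|>\epsilon n\big)=o(1/n).$$

Condition (B) is a time series version of the condition of Bai and Zhou (2008). The rate $o(1/n)$ reflects the fact that a single observation can move an extreme eigenvalue. For $m$ a power of two, put
$$\Theta_m=\sum_{i\ge0}(2^im)^{1/2}\vartheta_{2^im},\qquad\Theta=\vartheta_0+\Theta_1.$$
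Under (A), $\Theta<\infty$ and $\Theta_m\downarrow0$.

**Theorem 2.1.** *Under (A), $\mathbb E\rho(\hat\Sigma)\le C\Theta^2(1+p/n)$, where $C$ is an absolute constant.*

The second moments of $Z$ are encoded in two order-preserving linear maps,
$$T(B)=n^{-1}\mathbb E(Z^\top BZ),\qquad\Phi(U)=n^{-1}\mathbb E(ZUZ^\top),$$
where $B$ is $p\times p$ and $U$ is $n\times n$. Fix $\sigma\in\{-1,1\}$. Call a real symmetric matrix $A$ *admissible* if $A\succ0$ and $\sigma T(A)\prec1$. Define
$$\Psi_\sigma(A)=A^{-1}+\sigma\Phi\big(\{1-\sigma T(A)\}^{-1}\big),\qquad \Lambda_\sigma(H)=\inf_{A\text{ admissible}}\lambda_{\max}\big(H+\Psi_\sigma(A)\big). \tag{2.3}$$

**Theorem 2.2.** *Assume (A) and (B). Let $H=H_n$ be deterministic and symmetric, with $\sup_n\rho(H)<\infty$. Then, for $\sigma=\pm1$,*
$$\lambda_{\max}(H+\sigma\hat\Sigma)-\Lambda_\sigma(H)\to0\quad\text{in probability.}$$

**Corollary 2.3.** *Assume (A) and (B).*

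*(i) $\lambda_{\max}(\hat\Sigma)=\Lambda_1(0)+o_P(1)$ and $\lambda_{\min}(\hat\Sigma)=-\Lambda_{-1}(0)+o_P(1)$.*

*(ii) $\rho(\hat\Sigma-\bar\Sigma)=\Lambda_1(-\bar\Sigma)+o_P(1)$.*

*(iii) If $\mathbb Ez_sz_t^\top=\mathbf 1_{\{s=t\}}I$ and $p/n\to y$, then $\lambda_{\max}(\hat\Sigma)\to(1+\sqrt y)^2$ and $\lambda_{\min}(\hat\Sigma)\to(1-\sqrt y)_+^2$ in probability.*

Thus two processes that satisfy (A) and (B) and have the same covariances have asymptotically the same extreme eigenvalues. Formula (2.3) applies whether or not these eigenvalues separate from the bulk.

**Remark 1.** Multiplying each $z_t$ by a bounded deterministic weight preserves (A) and (B). Kernel estimators of a time-varying covariance matrix are therefore covered, with $n$ the window length.

*Proof of Theorem 2.1.* Let $w_1,\dots,w_N$ be independent with $[\![w_i]\!]\le1$. We first adapt the argument of Srivastava and Vershynin (2013) to show that
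$$\mathbb E\rho\Big(\sum_i w_iw_i^\top\Big)\le8p+40N. \tag{2.4}$$
Suppose the current partial sum $S$ and a number $u$ satisfy $u-S\succ0$ and $\operatorname{tr}(u-S)^{-1}\le1/8$. Initially $S=0$ and $u=8p$. Put $B_s=(u+s-S)^{-1}$, and let $w$ be the next vector. Let $s_*$ be the least $s\in\{8,16,32,\dots\}$ such that
$$w^\top B_sw\le1/2,\qquad w^\top B_s^2w\le(s/2)\operatorname{tr}B_s^2 .$$
By the Sherman–Morrison formula, $u+s_*-S-ww^\top$ is positive definite. Its inverse has trace at most $\operatorname{tr}B_{s_*}+s_*\operatorname{tr}B_{s_*}^2\le\operatorname{tr}B_0$. So we may continue with $u+s_*$.

Given the past, (2.2) yields $\mathbb P(s_*>s)\le64\operatorname{tr}B_s^2+64/s^2$. Summing over dyadic $s$,
$$\sum_s s\operatorname{tr}B_s^2\le2\int_0^\infty\operatorname{tr}B_r^2\,dr=2\operatorname{tr}B_0\le1/4 .$$
Hence $\mathbb Es_*=8+\sum_s s\,\mathbb P(s_*>s)\le40$, which proves (2.4).

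Now let $z_t^{(k)}=\mathbb E(z_t\mid\varepsilon_{t-k+1},\dots,\varepsilon_t)$. By Jensen's inequality, $[\![z_t^{(k)}]\!]\le\vartheta_0$ and $[\![z_t-z_t^{(k)}]\!]\le\vartheta_k$. Take any $\ell$ time indices and any integers $k_t\ge m$. Let $W$ have columns $z_t-z_t^{(k_t)}$. We claim that, for deterministic vectors $v$ and $c$,
$$\|\rho(W)\|_2\le C\Theta_m(\ell+p)^{1/2},\qquad\|v^\top Wc\|_2\le C\Theta_m|v||c|. \tag{2.5}$$

We use a dyadic decomposition, as in Liu, Xiao and Wu (2013). Write $W=\sum_kW_k$, where $k$ runs over $m,2m,4m,\dots$ and $W_k$ has columns $z_t^{(k_t\vee2k)}-z_t^{(k_t\vee k)}$. Each such column is centered, has norm at most $2\vartheta_k$, and depends only on the last $2k$ innovations. The columns in one residue class modulo $2k$ are therefore independent. Summing (2.4) over the classes, and using (2.2), we obtain
$$\mathbb E\rho(W_k)^2\le4\vartheta_k^2(16kp+40\ell),\qquad\mathbb E|v^\top W_kc|^2\le Ck\vartheta_k^2|v|^2|c|^2 .$$
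Minkowski's inequality gives (2.5). The vectors $z_t^{(1)}$ are independent, so (2.5) also holds for the matrix with columns $z_t$, with $\Theta$ in place of $\Theta_m$. Taking $\ell=n$ proves the theorem. $\square$

*Proof of Corollary 2.3.* Part (i) is Theorem 2.2 with $H=0$.

For (ii), note that $\bar\Sigma=\Phi(I)$ and that $1-(1+T)^{-1}\preceq(1-T)^{-1}-1$ when $0\preceq T\prec1$. Hence $\Lambda_{-1}(\bar\Sigma)\le\Lambda_1(-\bar\Sigma)$, and we apply the theorem with both signs.

In (iii), $T(A)=aI$ with $a=\operatorname{tr}A/n$. Also $\rho(A^{-1})\ge p/(na)$, with equality for scalar $A$. So $\Lambda_\sigma(0)$ is the infimum of $p/(na)+\sigma/(1-\sigma a)$ over $a>0$ with $\sigma a<1$. This equals $(1+\sqrt{p/n})^2$ for $\sigma=1$ and $-(1-\sqrt{p/n})_+^2$ for $\sigma=-1$. $\square$

### 2.2. Blocking

From now on, constants may depend on $(\vartheta_m)$ and on the bounds for $p/n$ and $\rho(H)$. Expand $B$ and $U$ in singular vectors and apply the second bound in (2.5) to $Z$. For real or complex matrices this gives
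$$\rho(T(B))\le C|B|_*/n\le C\rho(B),\qquad\rho(\Phi(U))\le C|U|_*/n\le C\rho(U). \tag{2.6}$$
The same argument shows that replacing each $z_t$ by $z_t^{(k_t)}$, with $k_t\ge m$, changes $T(B)$ and $\Phi(U)$ by at most $C\Theta_m\rho(B)$ and $C\Theta_m\rho(U)$.

Let $M\ge m$ and $q=M+m$. For a shift $j\in\{0,\dots,q-1\}$, let $\mathcal B_j$ consist of the nonempty blocks
$$J=\{j+bq+1,\dots,j+bq+M\}\cap[1,n],\qquad b\in\mathbb Z.$$
At most $m(n/q+2)$ indices lie in none of these blocks. Let $Z_J=(z_t)_{t\in J}$ and
$$Y_J=\mathbb E(Z_J\mid\varepsilon_s,\ j+bq-m<s\le j+bq+M).$$
The matrices $Y_J$, $J\in\mathcal B_j$, are independent, and their columns have the form $z_t^{(k_t)}$ with $k_t\ge m$. Put
$$S_j=n^{-1}\sum_{J\in\mathcal B_j}Z_JZ_J^\top,\qquad\tilde S_j=n^{-1}\sum_{J\in\mathcal B_j}Y_JY_J^\top .$$
Each index is covered by exactly $M$ shifts. Together with (2.5), this gives
$$\hat\Sigma=M^{-1}\sum_jS_j,\qquad\mathbb E\rho(S_j-\tilde S_j)\le C\Theta_m. \tag{2.7}$$
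Averaging over shifts is a form of the convexity device of Hoeffding (1963).

We write $X\approx X'$ if
$$\lim_{m\to\infty}\limsup_{M\to\infty}\limsup_{n\to\infty}\mathbb E\rho(X-X')=0,$$
uniformly over the shifts, blocks and deterministic unit vectors involved. "Eventually" refers to the same order of limits. For an $n\times n$ matrix $T$, let $T_J$ be its principal submatrix on $J$. Let $T^{[j]}$ keep the blocks $T_J$, $J\in\mathcal B_j$, and vanish elsewhere.

**Lemma 2.4.** *Let $T=T(B)$, where $B$ is a deterministic complex matrix of bounded norm.*

*(i) $q^{-1}\sum_jT^{[j]}\approx T$.*

*(ii) If $1-\sigma T$ and all $1-\sigma T_J$ have uniformly bounded inverses, then*
$$n^{-1}\sum_{J\in\mathcal B_j}\mathbb E\{Y_J(1-\sigma T_J)^{-1}Y_J^\top\}\approx\Phi\big((1-\sigma T)^{-1}\big).$$

*Proof.* Let $T'$ be defined like $T$, with $z_t^{(m)}$ in place of $z_t$. Then $\rho(T-T')\le C\Theta_m$, and $T'_{st}=0$ for $|s-t|\ge m$. The operation $T\mapsto T^{[j]}$ does not increase the spectral norm. Its average over $j$ multiplies the $(s,t)$ entry by $(M-|s-t|)_+/q$, which changes $T'$ by at most $Cm^2/q$. This proves (i).

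The matrix $T'-T'^{[j]}$ is supported on the rows and columns of the uncovered indices. Its rank is thus at most $2m(n/q+2)$, and $|T-T^{[j]}|_*/n\approx0$. Let $U$ have diagonal blocks $(1-\sigma T_J)^{-1}$ and zeros elsewhere. By the resolvent identity, $|U-(1-\sigma T)^{-1}|_*/n\approx0$. Part (ii) follows from (2.6) and the sentence after it. $\square$

**Lemma 2.5.** *Fix $m$, $M$ and $\epsilon>0$. Uniformly over blocks and over real symmetric $B$ with $\rho(B)\le1$:*

*(i) if $B\succeq0$, then $Y_J^\top BY_J/n\preceq T(B)_J+\epsilon$ with probability $1-o(1/n)$;*

*(ii) $\mathbb E\rho\big(Y_J^\top BY_J/n-T(B)_J\big)\le C\Theta_m+o(1)$, where $C$ does not depend on $m$ or $M$.*

*Proof.* Let $\Delta=\rho(Z_J^\top BZ_J/n-T(B)_J)$. By (B), $\mathbb P(\Delta>\epsilon/2)=o(1/n)$. Since $\Delta\le|Z_J|_F^2/n+C$, (2.2) gives $\mathbb P(\Delta>x)\le C_M/(nx^2)$ for $x\ge x_0(M)$. For such $x$,
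$$n\mathbb E(\Delta-\epsilon/2)_+\le xn\,\mathbb P(\Delta>\epsilon/2)+C_M/x .$$
Letting $n\to\infty$ and then $x\to\infty$ shows that $\mathbb E(\Delta-\epsilon/2)_+=o(1/n)$.

Let $\mathcal G$ be the $\sigma$-field defining $Y_J$. For $B\succeq0$, Jensen's inequality gives $Y_J^\top BY_J/n\preceq T(B)_J+\mathbb E(\Delta\mid\mathcal G)$. Markov's inequality now yields (i). Part (ii) follows from $\mathbb E\Delta\to0$ and (2.5). $\square$

### 2.3. A matrix barrier and the upper bound

Fix $m$, $M$ and $j$, and list the blocks of $\mathcal B_j$ as $J_1,\dots,J_N$. Write $Y_b=Y_{J_b}$ and $T_b(B)=T(B)_{J_b}$.

**Proposition 2.6.** *Fix $K_0<\infty$, $\kappa\in(0,1)$ and $\gamma\in(0,\kappa/6)$. Let $A=A_n$ be deterministic, with $0\prec A\preceq K_0$ and $\sigma T(A)\preceq1-\kappa$. Put*
$$U_b=\{1-\sigma(T_b(A)+3\gamma)\}^{-1},\qquad D_b=n^{-1}\mathbb E(Y_bU_bY_b^\top).$$
*Then, for every $\epsilon>0$,*
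$$\mathbb P\Big(\sigma\tilde S_j\preceq A^{-1}+\sigma\sum_bD_b+\epsilon\Big)\to1 .$$

*Proof.* Fix $K>0$ and $L\ge4\vartheta_0^2KM/\gamma$. In this proof $C$ may depend on all fixed parameters. We have $0\prec U_b\preceq2/\kappa$ and $0\preceq D_b\preceq C/n$. Write $\mathbb P_b$ and $\mathbb E_b$ for conditioning on $Y_1,\dots,Y_{b-1}$.

Starting from $A_0=A$, we construct shifts $r_b,s_b\ge0$ and matrices $A_b\succ0$ such that
$$A_b^{-1}=A_{b-1}^{-1}+\sigma D_b+r_b+s_b-\sigma Y_bY_b^\top/n. \tag{2.8}$$
It suffices to show that the construction reaches $b=N$ with high probability, and that $\sum_b(r_b+s_b)$ is small.

*Step 1: regularization.* As in Chafaï and Tikhomirov (2018), we first move the barrier away from the spectrum. Let $r_b$ be the least $r\ge0$ for which $A_{b-1}^{-1}+\sigma D_b+r$ is positive definite and its inverse $B_b$ satisfies $|B_b|_F^2\le Kn$. Equality holds if $r_b>0$.

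With $E=\sigma D_b+r_b$, we have $A_{b-1}-B_b=B_bEB_b+B_bEA_{b-1}EB_b$. Therefore
$$B_b+\sigma B_bD_bB_b\preceq A_{b-1}-r_bB_b^2. \tag{2.9}$$

*Step 2: thresholding.* Split $B_b=B^{\rm lo}+B^{\rm hi}$ according to whether its eigenvalues are at most $L$ or exceed $L$. We halt at step $b$ unless both of the following hold:
$$\text{(a) }\ T_b(B_b)\preceq T_b(A)+\gamma,\qquad\text{(b) }\ Y_b^\top B^{\rm lo}Y_b/n\preceq T_b(B^{\rm lo})+\gamma .$$
By Lemma 2.5(i), (b) fails with conditional probability $o(1/n)$.

Write $B(s)=B(1+sB)^{-1}$. Let $s_b$ be the least $s\ge0$ with $\operatorname{tr}\{Y_b^\top B^{\rm hi}(s)Y_b\}\le\gamma n$. Since $\operatorname{tr}B^{\rm hi}\le Kn/L$, we may apply (2.2) to each column of $Y_b$ with $x=\gamma n/M$. This gives
$$\mathbb P_b(s_b>s)\le C_1|B^{\rm hi}(s)|_F^2/n^2,\qquad C_1=16\vartheta_0^4M^3/\gamma^2 .$$
We integrate this tail, using $\int_0^\infty|B^{\rm hi}(s)|_F^2\,ds=\operatorname{tr}B^{\rm hi}$, and obtain
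$$\mathbb P_b(s_b>0)\le C_1K/n,\qquad\mathbb E_bs_b\le C_1K/(Ln). \tag{2.10}$$

We have $B_b(s)\preceq B^{\rm lo}+B^{\rm hi}(s)$. So, if we do not halt,
$$X_b:=Y_b^\top B_b(s_b)Y_b/n\preceq T_b(A)+3\gamma .$$
Hence $\sigma X_b\prec1$ and $\sigma(1-\sigma X_b)^{-1}\preceq\sigma U_b$. By the Woodbury formula, (2.8) defines a positive definite matrix, namely
$$A_b=B_b(s_b)+\sigma n^{-1}B_b(s_b)Y_b(1-\sigma X_b)^{-1}Y_b^\top B_b(s_b). \tag{2.11}$$

*Step 3: a supermartingale inequality.* Consider a step that is reached and at which (a) holds. This event depends only on $Y_1,\dots,Y_{b-1}$. Let $\chi_b$ be the indicator that (b) holds and $s_b=0$, and put
$$V_b=n^{-1}B_bY_bU_bY_b^\top B_b,\qquad\xi_b=\chi_bV_b-\mathbb E_b(\chi_bV_b).$$
Then $\mathbb E_bV_b=B_bD_bB_b$. By (2.2), (2.10) and $\rho(B_b)\le\sqrt{Kn}$,
$$\mathbb P_b(\chi_b=0)\le C/n,\qquad\mathbb E_b(\operatorname{tr}V_b)^2\le C,\qquad\chi_b\operatorname{tr}V_b\le C\sqrt n. \tag{2.12}$$

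Define a remainder $R_b\succeq0$ as follows.

- If $\sigma=1$, let $R_b$ be the last term of (2.11) when the step is completed with $s_b>0$, and zero otherwise. Its trace is at most $C\rho(B_b)\operatorname{tr}X_b\le C\sqrt n$, and $A_b\preceq B_b+\chi_bV_b+R_b$.
- If $\sigma=-1$, let $R_b=\mathbb E_b\{(1-\chi_b)V_b\}$. In this case $A_b\preceq B_b-\chi_bV_b$.

In both cases (2.12) gives $\mathbb E_b\operatorname{tr}R_b\le Cn^{-1/2}$, using Cauchy–Schwarz when $\sigma=-1$. By (2.9), every completed step satisfies
$$A_b\preceq A_{b-1}-r_bB_b^2+\sigma\xi_b+R_b. \tag{2.13}$$
Set $\xi_b=R_b=0$ at steps that are not reached or at which (a) fails.

*Step 4: conclusion.* We have $\sum_b\operatorname{tr}R_b=O_P(\sqrt n)$. For deterministic $Q$ with $\rho(Q)\le C$, the martingale $\sum_{b\le k}\operatorname{tr}(Q\xi_b)$ has increments at most $a=C\sqrt n$ and predictable variation at most $v=Cn$. By Freedman's (1975) inequality, its maximal modulus exceeds $x$ with probability at most $2\exp\{-x^2/(2v+2ax/3)\}$.

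Take $x=n^{3/4}$. Apply the bound to $Q=I$ and to the at most $nM$ matrices $\mathbb Ez_tz_s^\top$ with $s,t$ in a common block. With probability tending to one, all these martingales stay below $n^{3/4}$ in modulus.

Suppose step $k$ is reached. By (2.9) and (2.13),
$$B_k\preceq A+\sigma\sum_{b<k}\xi_b+\sum_{b<k}R_b+B_kD_kB_k,\qquad\operatorname{tr}(B_kD_kB_k)\le C .$$
The $(s,t)$ entry of $T(B)$ is $n^{-1}\operatorname{tr}(B\,\mathbb Ez_tz_s^\top)$. Using (2.6), we get $T_k(B_k)\preceq T_k(A)+O_P(n^{-1/4})$, uniformly in $k$. So the probability of ever halting, through either (a) or (b), tends to zero.

Summing the traces in (2.13) gives $Kn\sum_br_b\le pK_0+O_P(n^{3/4})$. By (2.10), $\mathbb E\sum_bs_b\le C_1K/L$. Choose $K$ large and then $L$ large. The claim follows from (2.8) and $A_N\succ0$. $\square$

*Proof of Theorem 2.2: upper bound.* Taking $A$ to be a small multiple of $I$ shows that $\Lambda_\sigma(H)\le C$. Also $\Psi_\sigma(A)\succeq A^{-1}-\bar\Sigma$ for every admissible $A$. So $|\Lambda_\sigma(H)|\le C$, and any $A^\circ$ that attains the infimum within $\epsilon\in(0,1)$ has $\rho((A^\circ)^{-1})\le C$.

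Put $A=\{(1+\epsilon)(A^\circ)^{-1}+\epsilon\}^{-1}$ and $\kappa=\epsilon/(1+\epsilon)$. Then $A\preceq A^\circ/(1+\epsilon)$, and $T\mapsto\sigma(1-\sigma T)^{-1}$ is increasing. Therefore
$$1/C\preceq A\preceq1/\epsilon,\qquad\sigma T(A)\preceq1-\kappa,\qquad\lambda_{\max}(H+\Psi_\sigma(A))\le\Lambda_\sigma(H)+C\epsilon. \tag{2.14}$$

Apply Proposition 2.6 to each of the $q$ shifts. The matrix $U_b$ is within $C\gamma/\kappa^2$ of $\{1-\sigma T_b(A)\}^{-1}$. By Lemma 2.4(ii), $A^{-1}+\sigma\sum_bD_b$ is eventually within $C\gamma/\kappa^2$ of $\Psi_\sigma(A)$. By (2.7), with probability tending to one as $n\to\infty$,
$$\sigma\hat\Sigma\preceq\frac qM\big\{\Psi_\sigma(A)+C\gamma/\kappa^2+\epsilon\big\}+\frac1M\sum_j\rho(S_j-\tilde S_j).$$
The last term has mean at most $C\Theta_m$. Taking $\gamma$ small, $m$ large and $M$ large, in that order, gives $\lambda_{\max}(H+\sigma\hat\Sigma)\le\Lambda_\sigma(H)+C\epsilon+o_P(1)$. Since $\epsilon$ is arbitrary, the upper bound follows. $\square$

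### 2.4. The lower bound

We show that if $\lambda_{\max}(H+\sigma\hat\Sigma)$ were too small, the mean resolvent would be an admissible matrix violating (2.3). The leave-one-out identities are classical; see Bai and Zhou (2008).

*Proof of Theorem 2.2: lower bound.* Suppose that, along a subsequence,
$$\mathbb P\{\lambda_{\max}(H+\sigma\hat\Sigma)\le\Lambda_\sigma(H)-2\delta\}\ge2c$$
for some $\delta,c>0$. Put $\lambda=\Lambda_\sigma(H)-\delta$. By Theorem 2.1, there is a constant $K\ge|\lambda|+\rho(H)+\delta$ such that
$$\mathcal E=\{\delta\preceq\lambda-H-\sigma\hat\Sigma\preceq K\}$$
has probability at least $c$.

Fix $\eta\in(0,\delta]$ and let $\zeta=\lambda+i\eta$. Below, $C$ may depend on $\delta$, $c$ and $K$, but not on $\eta$. Let $G$, $G_j$, $\tilde G_j$ and $\tilde G_{jJ}$ denote $(\zeta-H-\sigma S)^{-1}$ for
$$S=\hat\Sigma,\quad S_j,\quad\tilde S_j,\quad\tilde S_j-Y_JY_J^\top/n,$$
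respectively. These matrices are complex symmetric, with norm at most $1/\eta$. Put $\bar A=\mathbb EG$ and $\bar A_j=\mathbb E\tilde G_j$.

*Step 1: removing a block.* Let $X_J=Y_J^\top\tilde G_{jJ}Y_J/n$. The resolvent identity gives
$$Q_J:=(1-\sigma X_J)^{-1}=1+\sigma Y_J^\top\tilde G_jY_J/n,$$
$$Y_J^\top\tilde G_j=Q_JY_J^\top\tilde G_{jJ},\qquad\tilde G_j-\tilde G_{jJ}=\sigma n^{-1}\tilde G_{jJ}Y_JQ_JY_J^\top\tilde G_{jJ}. \tag{2.15}$$
Let $V=\{(H+\sigma\tilde S_j)^2\}^{1/2}+\rho(H)+1$. This matrix commutes with $\tilde G_j$ and dominates $Y_JY_J^\top/n$. Consequently
$$\rho(Q_J)\le1+\rho(V\tilde G_j)\le K_\eta:=2+(K+1)/\eta .$$
By (2.2) and independence, $\|u^\top(\tilde G_j-\tilde G_{jJ})v\|_2=O(1/n)$ for unit vectors $u,v$. The Efron–Stein inequality then gives
$$\|u^\top(\tilde G_j-\bar A_j)v\|_2+\|u^\top(\tilde G_{jJ}-\bar A_j)v\|_2=O(n^{-1/2}). \tag{2.16}$$

*Step 2: restoring the gaps.* We have $G-G_j=\sigma G(\hat\Sigma-S_j)G_j$. The matrices $\hat\Sigma-S_j$ are positive semidefinite, and their average is $(m/q)\hat\Sigma$. By the Cauchy–Schwarz inequality,
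$$\rho\Big(G-q^{-1}\sum_jG_j\Big)\le(m/q)^{1/2}\rho(\hat\Sigma)/\eta^2 .$$
Also $G_j\approx\tilde G_j$ by (2.7). With (2.16), this yields
$$q^{-1}\sum_j\bar A_j\approx\bar A,\qquad u^\top Gv\approx u^\top\bar Av. \tag{2.17}$$

Since $G-G_j$ has rank at most $m(n/q+2)$, we have $|\bar A_j-\bar A|_*/n\approx0$. So $T(\bar A_j)\approx T(\bar A)$ by (2.6). Each entry of $T(\tilde G_{jJ}-\bar A_j)_J$ is $n^{-1}$ times a sum of $p$ bilinear forms in bounded vectors, and thus tends to zero by (2.16). Apply Lemma 2.5(ii), conditionally, to the real and imaginary parts of $\tilde G_{jJ}$. We conclude that
$$X_J\approx T(\bar A)_J. \tag{2.18}$$

*Step 3: admissibility.* Let $A=\operatorname{Re}\bar A$. On $\mathcal E$ we have $1/(2K)\preceq\operatorname{Re}G\preceq1/\delta$ and $\rho(\operatorname{Im}G)\le\eta/\delta^2$. By (2.17), $\bar A\approx\mathbb E(G\mid\mathcal E)$. So, eventually,
$$1/(4K)\preceq A\preceq2/\delta,\qquad\rho(\bar A-A)\le2\eta/\delta^2. \tag{2.19}$$

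We claim that $\sigma T(A)\preceq1-\kappa$, where $\kappa=\delta/(4K)$. This is clear for $\sigma=-1$. For $\sigma=1$, the event $\mathcal E\cap\{\rho(S_j-\tilde S_j)\le\delta/2\}$ eventually has probability at least $c/2$. On this event, since $S_j\preceq\hat\Sigma$, the matrix $V'=\lambda-H-\tilde S_j+Y_JY_J^\top/n$ satisfies
$$Y_JY_J^\top/n+\delta/2\preceq V'\preceq K.$$
Hence $\operatorname{Re}X_J\preceq Y_J^\top V'^{-1}Y_J/n\preceq1-\delta/(2K)$. By (2.18), eventually $T(A)_J\preceq1-\delta/(3K)$ for all shifts and blocks. Lemma 2.4(i) proves the claim.

Now take $\eta$ small in terms of $\delta$ and $K$. By (2.6) and (2.19), $1-\sigma T(\bar A)$ and its principal blocks have inverses of norm at most $2/\kappa$.

*Step 4: the self-consistent equation.* Let $\bar Q_J=\{1-\sigma T(\bar A)_J\}^{-1}$. Both $Q_J$ and $\bar Q_J$ are bounded, so (2.18) implies $\|\rho(Q_J-\bar Q_J)\|_2\approx0$. By (2.15),
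$$(\zeta-H)\bar A_j-1=\sigma\mathbb E(\tilde S_j\tilde G_j)=\frac\sigma n\sum_{J\in\mathcal B_j}\mathbb E(Y_JQ_JY_J^\top\tilde G_{jJ}).$$
By Hölder's inequality and (2.2), replacing $Q_J$ with $\bar Q_J$ changes the right side in norm by at most
$$\frac{4\vartheta_0^2}{n\eta}\sum_J|J|\,\|\rho(Q_J-\bar Q_J)\|_2\approx0.$$
After this replacement each expectation factorizes, and $\mathbb E\tilde G_{jJ}=\bar A_j+O(1/n)$. Lemma 2.4(ii) then gives
$$\big[\zeta-H-\sigma\Phi\big(\{1-\sigma T(\bar A)\}^{-1}\big)\big]\bar A_j\approx I.$$

Average over $j$ using (2.17). Replace $\zeta$ and $\bar A$ by $\lambda$ and $A$, at a cost of $C\eta$, and multiply by $A^{-1}$. For large $n$ in the subsequence we obtain
$$\rho\big(H+\Psi_\sigma(A)-\lambda\big)\le C\eta .$$
Since $A$ is admissible, $\Lambda_\sigma(H)\le\Lambda_\sigma(H)-\delta+C\eta$. This is false for small $\eta$. $\square$

## 3. Extreme eigenvalues for high-dimensional stationary processes

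### 3.1. A frequency domain formula and a phase transition

Let $g_t=g$ for all $t\in\mathbb Z$, and put $\Gamma_k=\mathbb Ez_kz_0^\top$. Let $F$ be $2\pi$ times the spectral density matrix, so that $\Gamma_k=(2\pi)^{-1}\int_{-\pi}^{\pi}F(\omega)e^{ik\omega}d\omega$. Write $a_A(\omega)=n^{-1}\operatorname{tr}\{AF(\omega)\}$.

**Theorem 3.1.** *Assume (A) and (B). Then $F$ exists and is continuous, and Theorem 2.2 holds with $\Lambda_\sigma(H)$ replaced by*
$$\inf\Big\{\lambda_{\max}\Big(H+A^{-1}+\frac\sigma{2\pi}\int_{-\pi}^\pi\frac{F(\omega)\,d\omega}{1-\sigma a_A(\omega)}\Big):\ A\succ0,\ \max_\omega\sigma a_A(\omega)<1\Big\}. \tag{3.1}$$

The matrices $F(\omega)$ need not commute. In the special case $F=fI$, formula (3.1) reduces to
$$\lambda_{\max}(\hat\Sigma)=\inf_{0<a<1/\max f}\Big\{\frac p{na}+\frac1{2\pi}\int_{-\pi}^\pi\frac{f(\omega)\,d\omega}{1-af(\omega)}\Big\}+o_P(1).$$

*Proof.* The process $(z_t^{(m)})$ has a spectral function $F_m$ that is a trigonometric polynomial of degree less than $m$. For complex $v$,
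$$v^*F_m(\omega)v=\lim_{\ell\to\infty}\ell^{-1}\mathbb E\Big|\sum_{t\le\ell}e^{-it\omega}v^*z_t^{(m)}\Big|^2 .$$
By (2.5), the $F_m$ are uniformly bounded and converge uniformly to a limit $F$, with $\rho(F-F_m)\le C\Theta_m$. The Fourier coefficients of $F$ are the $\Gamma_k$.

The regularization (2.14) applies equally to (3.1). At a cost of $C\epsilon$, both infima may therefore be restricted to $A\preceq1/\epsilon$ satisfying the respective constraint with margin $\kappa$.

For such $A$, $T(A)$ is the Toeplitz matrix $\mathcal T_n(a_A)$ with symbol $a_A$. This symbol is within $C\Theta_m/\epsilon$ of a bounded trigonometric polynomial of degree less than $m$. Testing on the vectors $(e^{it\omega})_{t\le n}$ shows that $\lambda_{\max}(T(A))-\max a_A\to0$, uniformly in $A$. So, for large $n$, each constraint with margin $\kappa$ implies the other with margin $\kappa/2$.

For a real unit vector $v$, put $f_v=v^\top Fv$ and $\varphi(x)=1/(1-\sigma x)$. Then
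$$v^\top\Phi(\varphi(T(A)))v=n^{-1}\operatorname{tr}\{\varphi(\mathcal T_n(a_A))\mathcal T_n(f_v)\}=\frac1{2\pi}\int\varphi(a_A)f_v\,d\omega+o(1),$$
uniformly in $v$ and $A$. To verify the last equality, which is of Szegő type, approximate $\varphi$ by a polynomial and the two symbols by trigonometric polynomials. All but boundedly many diagonal entries of the product then equal the integral. Hence the two infima differ by at most $C\epsilon+o(1)$. $\square$

Condition (A) holds when $\theta_m=O(m^{-\beta})$ with $\beta>1/2$. This exponent cannot be lowered, even for white noise.

**Theorem 3.2.** *Let $p/n\to y>0$ and $0<\beta\le1/2$. There are stationary processes of the form (2.1) that satisfy (B), $F\equiv I$ and $\theta_m\le C(m+1)^{-\beta}$, and for which:*

*(i) if $\beta<1/2$, then $\lambda_{\max}(\hat\Sigma)\to\infty$ in probability;*

*(ii) if $\beta=1/2$, then $\mathbb P\{\lambda_{\max}(\hat\Sigma)>2(1+\sqrt y)^2\}\to1$.*

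*Proof.* Let $e_t$ and $e_t'$ be independent $N(0,I)$ vectors, and let $s_t$ be independent random signs. Put $k=\lfloor\sqrt n\rfloor$ and $c=Lk^{-\beta}$, where $L$ is a constant. For large $n$ define
$$z_t=(1-c^2)^{1/2}e_t+c\,s_tu_t,\qquad u_t=k^{-1/2}(e_t'+\dots+e'_{t-k+1}).$$
Because of the signs, $F\equiv I$.

For $1\le m<k$, the vector $z_t-z^*_{t,m}$ is Gaussian with covariance at most $2c^2I$. For $m\ge k$ it vanishes. Gaussian concentration thus gives $\theta_m\le C(m+1)^{-\beta}$.

Given the signs, the form in (B) is a Gaussian quadratic form. It lies within $\epsilon n$ of its conditional mean except with exponentially small probability. That mean differs from the unconditional one by at most $c^2p=o(n)$. So (B) holds.

Let $x=k^{-1/2}(s_1,\dots,s_k,0,\dots,0)^\top$. Then $Zx\sim N(0,\tau I)$, where
$$\tau=1-c^2+c^2\,\frac{2k^2+1}{3k}\ge\tfrac23L^2k^{1-2\beta}.$$
Hence $\lambda_{\max}(\hat\Sigma)\ge|Zx|^2/n=\tau y\{1+o_P(1)\}$. This proves (i), and it proves (ii) for large $L$. $\square$

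Above the exponent $1/2$, second moments determine the extreme eigenvalues. At and below it, they need not. The moment order four in (A) cannot be lowered either, already for i.i.d. entries [Bai, Silverstein and Yin (1988)].

### 3.2. Classes of processes

**Example 3.1 (Nonlinear vector autoregressions).** Let the innovations be standard Gaussian vectors. Suppose $g_t$ is Lipschitz in $\varepsilon_{t-h}$, for the Euclidean norms, with a constant $\ell_h$ independent of $n$ and $t$.

A centered $\ell$-Lipschitz function $w$ of Gaussian variables satisfies $\mathbb Ew^\top Bw\le\ell^2\operatorname{tr}B$ for $B\succeq0$, by the Poincaré inequality. Gaussian concentration then gives $[\![w]\!]\le C\ell$. Applying this to $z_t-z^*_{t,m}$, conditionally on the last $m$ innovations, we obtain
$$\theta_m\le C\Big(\sum_{h\ge m}\ell_h^2\Big)^{1/2}.$$
So (A) holds if $\ell_h=O(h^{-1-\gamma})$ for some $\gamma>0$. Condition (B) follows from the concentration of $|B^{1/2}(z_t\pm z_{t+k})|$ for $B\succeq0$, by polarization.

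In particular, let $x_t=f_t(x_{t-1})+\varepsilon_t$, where each $f_t$ is Lipschitz with a fixed constant $L<1$ and $\sup_t|f_t(0)|<\infty$. Then $z_t=x_t-\mathbb Ex_t$ is covered, with $\ell_h=L^h$. No sparsity or other restriction on the interaction between coordinates is needed.

**Example 3.2 (Linear processes and nonlinear panels).** Let $(\xi_i,\xi_i')$ be independent centered pairs whose fourth powers are uniformly integrable. Since $\operatorname{var}(\xi^\top B\xi)\le C|B|_F^2\sup_i\|\xi_i\|_4^4$, we have
$$[\![\mathbf A\xi]\!]\le C\rho(\mathbf A)\sup_i\|\xi_i\|_4$$
for every deterministic matrix $\mathbf A$.

Moreover, uniformly over $|B|_F^2\le Cn$, the form $\xi^\top B\xi'$ deviates from its mean by more than $\epsilon n$ with probability $o(1/n)$. Indeed, its off-diagonal part has fourth moment $O(n^2)$ by Burkholder's inequality. For the diagonal part, truncate $\xi_i\xi_i'$ at a large constant. Then apply Hoeffding's inequality to the bounded terms and Chebyshev's inequality to the rest.

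Conditions (A) and (B) therefore hold in the following two cases.

- The process is $z_t=\sum_{h\ge0}A_h(t)\varepsilon_{t-h}$. The entries of $\varepsilon_t$ are i.i.d. and centered, with a fixed law having a finite fourth moment, and $\sup_{n,t}\rho(A_h(t))\le C(h+1)^{-1-\gamma}$ for some $\gamma>0$.
- The process is $z_t=Ax_t$ with $\rho(A)\le C$. The coordinates of $x_t$ are centered causal processes driven by independent innovation sequences. Their fourth powers are uniformly integrable, and $\sup_{i,t}\|x_{it}-x^*_{it,m}\|_4=O(m^{-\beta})$ with $\beta>1/2$.

### 3.3. Comparison with earlier results

The closest result is that of Chafaï and Tikhomirov (2018). They proved (1.1) for independent isotropic vectors under tail conditions on projections, and asked whether their method extends to nonwhite covariances. Theorem 2.2 allows general covariances, temporal dependence and nonstationarity. It does not contain their theorem: their tail conditions are different, and for the smallest eigenvalue they need only second moments.

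The local laws of Fan, Ma, Paquette and Wang (2026) and Ma and Misiakiewicz (2026) resolve much finer scales. They require independent columns, or independent rows after transposition, and much stronger concentration of quadratic forms. The chains in Example 3.1 generally have neither independent columns nor independent rows.

Formulas of the type (2.3) go back to Lehner (1999). They describe the edges of Gaussian matrices [Bandeira, Boedihardjo and van Handel (2023), Bandeira, Cipolloni, Schröder and van Handel (2024)] and of block Wishart matrices [Montanari and Saeed (2026)]. Q. Han (2022) found the exact spectral norm error for independent Gaussian samples. The universality theory of Brailovskaya and van Handel (2024) applies when $Z$ is a sum of independent matrices of small norm, as for linear processes with enough moments. A nonlinear process generally has no such decomposition.

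Van Werde and Sanders (2023) extended that theory to $\psi$-mixing Markov chains. Their error term contains $R\log p$, where $R$ bounds the summands, and $R$ does not tend to zero for the summands $z_tz_t^\top/n$ when $p\asymp n$. The bounds of F. Han and Li (2020) for geometrically mixing sub-Gaussian series also carry logarithmic factors. Theorem 2.1 has none, and Corollary 2.3(ii) identifies the constant.

Our results are of first order and hold in probability. We do not obtain a rate of convergence or a limit law for the fluctuations, and we do not treat gaps in the interior of the spectrum.
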